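\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\Oo{\mathcal O}
\newcommand\Ps{\mathcal P}
\newcommand\N{\mathbb N}
\newcommand\Up{\mathsf{Up}}
\newcommand\Beth{\mathsf{Beth}}
\newcommand\Log{\mathsf{Log}}
\newcommand\spec{\mathsf{spec}}
\newcommand\pt{\mathsf{pt}}
\newcommand\sue{\subseteq}
\newcommand\sm{\setminus}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Equation-preserving spatial extensions\\ of arbitrary frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

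\begin{document}
\maketitle

\begin{abstract}
The canonical extension of a frame is injective only when the frame has enough points. We construct an extension which works for every frame, and which preserves Heyting implication in place of infinite joins. It exhibits any frame as a retract of the topology of a $T_1$ space satisfying exactly the same Heyting equations.

As a result, frames and topological spaces determine the same superintuitionistic logics. We also show that locally compact frames determine strictly fewer logics than spaces and strictly more than Kripke frames, and that the same is true of Beth frames. This decides all comparisons between Kripke, Beth, topological and localic completeness in the semantic hierarchy of Bezhanishvili and Holliday.
\end{abstract}

\section{Introduction}

Canonical extensions have served two purposes ever since the work of J\'onsson and Tarski~\cite{JT}. They embed an abstract algebra into a complete algebra of sets, and they carry many equations of the algebra over to that algebra of sets.

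Jakl~\cite{Jakl} adapted the construction to frames. The canonical extension $L^\delta$ of a locally compact frame $L$ is the lattice of saturated subsets of its spectrum. His paper ends by asking how arbitrary frames could be treated, and suggests studying which equations survive the extension. There is an immediate obstacle: subframes of spatial frames are spatial, so a non-spatial frame has no frame embedding into a lattice of sets. However, every frame is also a Heyting algebra, and it is this structure that makes frames models of intuitionistic logic. The problem is then whether every frame embeds, as a Heyting algebra, into a topology with the same equations.

Behind this lies the question of whether point-free topology has more propositional logics than point-set topology. Bezhanishvili and Holliday~\cite{BH} arranged the Kripke, Beth, topological and localic semantics into a hierarchy in which each semantics provides strictly more algebras than the previous one. They left open which of the steps provide more \emph{logics}. To our knowledge, the only separation available so far is that of Shehtman~\cite{Sh05}, who found a space whose logic is Kripke incomplete.

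We solve both problems. Our main result (Theorem~\ref{t:main}) is that \emph{every frame is a Heyting retract of the topology of a $T_1$ space which satisfies the same equations}. We then show, using two countable spaces, that the remaining steps of the hierarchy are strict, and we locate the locally compact frames in it. For the classes of logics determined by each semantics we obtain (Theorem~\ref{t:hierarchy})
\begin{gather*}
\text{Kripke}\ \subsetneq\ \text{Beth}\ \subsetneq\ \text{spaces}\ =\ \text{frames},\\
\text{Kripke}\ \subsetneq\ \text{locally compact frames}\ \subsetneq\ \text{spaces}\ =\ \text{frames}.
\end{gather*}
Unlike $L^\delta$, our extension requires a choice principle. This cannot be avoided, since the main theorem is equivalent over ZF to Sikorski's Extension Theorem.

\section{Preliminaries}

We work in ZFC except in Section~\ref{s:choice}. Our reference for frames is~\cite{PP}.

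\subsection{Frames and their logics}

A \emph{frame} is a complete lattice in which binary meets distribute over arbitrary joins. Equivalently, it is a complete Heyting algebra. Frames isomorphic to the topology $\Oo(X)$ of a space are \emph{spatial}, and in $\Oo(X)$ we have $U\to V=\inte((X\sm U)\cup V)$. By Hofmann--Lawson duality, every locally compact frame is isomorphic to the topology of a locally compact space. A frame is \emph{coherent} if its compact elements form a bounded sublattice which join-generates it. Coherent frames are locally compact.

The \emph{logic} $\Log(H)$ of a Heyting algebra $H$ is the set of terms $\varphi$ in $\wedge,\vee,\to,0,1$ such that $\varphi=1$ holds identically in $H$. Every Heyting equation can be written in this form. The logic of a class of algebras is the intersection of the logics of its members. We call $H$ a \emph{Heyting retract} of $H'$ if there are Heyting homomorphisms $H\to H'\to H$ which compose to the identity.

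Every filter $F\sue H$, proper or not, gives a quotient Heyting algebra $H/F$, in which $a/F=1$ iff $a\in F$. We write $\spec(H)$ for the set of prime filters of $H$. Adjoining a new top to $H$ gives the Heyting algebra
\[ H^+=\{(h,i)\in H\times\{0,1\} \mid i=1 \text{ implies } h=1\}. \]
Its lattice operations are computed coordinatewise, and
\begin{equation}\label{e:plus}
(h,i)\to(k,j)=(h\to k,\,m),\quad\text{where } m=1 \text{ iff } i\le j \text{ and } h\to k=1.
\end{equation}

\subsection{Kripke and Beth semantics}\label{s:beth}

A poset $P$ gives rise to two spatial frames. Kripke semantics uses the frame $\Up(P)$ of upsets, which is locally compact. For a locally compact frame $L$, the canonical extension $L^\delta\cong\Up(\pt(L))$ is of this kind~\cite[Section~4]{Jakl}.

Beth semantics uses those upsets $U$ which contain $x$ whenever all maximal chains through $x$ meet $U$. They form a frame isomorphic to the topology $\Beth(P)$ on the set of maximal chains of $P$ whose open sets are
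\[ [U]=\{\alpha \mid \alpha\cap U\neq\emptyset\},\qquad U\in\Up(P). \]
In this space each point $\alpha$ has a neighbourhood base which is linearly ordered by inclusion, namely $\{[{\uparrow}x]\mid x\in\alpha\}$. Every frame $\Up(P)$ is isomorphic to some $\Beth(P')$, see~\cite{BH}.

\subsection{Complete Boolean algebras}

We need two classical results. In a Boolean algebra, $v\sm u$ stands for $v\wedge\neg u$.

\begin{fact}[Sikorski~\cite{Sik}]\label{f:sik}
If $A$ is a subalgebra of a Boolean algebra $A'$ and $B$ is a complete Boolean algebra, then every Boolean homomorphism $A\to B$ extends to $A'$.
\end{fact}

\begin{fact}[Funayama~\cite{Fun}]\label{f:fun}
Let $L$ be a frame, $B_0$ the free Boolean extension of the lattice $L$, and $B$ the MacNeille completion of $B_0$. Then $L$ is a subframe of $B$, and every element of $B$ is a join of \emph{differences}, that is, of elements $v\sm u$ with $u,v\in L$.
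\end{fact}
\begin{proof}
The elements of $B_0$ are finite joins of differences, and $B_0$ is join-dense in $B$. Let $a=\bigvee_i a_i$ in $L$. If $v\sm u$ is disjoint from every $a_i$, then $v\wedge a_i\le u$ for all $i$. Hence $v\wedge a\le u$, so $v\sm u$ is disjoint from $a$. It follows that $a$ is also the join of the $a_i$ in $B$.
\end{proof}

\section{The extension}

The Boolean case suggests how to proceed. The canonical extension of a Boolean algebra $C$ is the powerset of $\spec(C)$. If $C$ is complete, then Fact~\ref{f:sik} provides a retraction of this powerset onto $C$. For a general frame we use a similar map to assign an element of the frame to each set of prime filters. A set will be open when the assigned element is a punctured neighbourhood of each of its points.

Throughout this section and the next, $L$ is a frame and $L\sue B_0\sue B$ are as in Fact~\ref{f:fun}. For $b\in B$, let $b^\circ$ be the largest element of $L$ below $b$. The map $b\mapsto b^\circ$ preserves finite meets, and $a\to b=(\neg a\vee b)^\circ$ for $a,b\in L$. Each $p\in\spec(L)$ is the trace on $L$ of a unique ultrafilter $\bar p$ of $B_0$.

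\subsection{Layers and punctured neighbourhoods}

\begin{definition}
A difference $t$ is a \emph{layer} if every $b\le t$ in $B$ has the form $a\wedge t$ with $a\in L$. A prime filter $p$ is \emph{layered} if $\bar p$ contains a layer. The set of \emph{punctured neighbourhoods} of $p$ is
\[ F_p=\{a\in L \mid w\sm a \text{ is a layer for some } w\in p\}. \]
\end{definition}

Layers play the role of discrete locally closed subspaces. Note that $0$ is a layer, and so is every difference below a layer. A difference which is not a layer has a proper dense open part, in the following sense.

\begin{lemma}\label{l:dense}
If $u\le v$ in $L$ and $v\sm u$ is not a layer, then there is a $d\in L$ such that $u\le d<v$ and $v\wedge(d\to u)=u$.
\end{lemma}
\begin{proof}
Assume that there is no such $d$, and put $t=v\sm u$. For $c\in L$, set $c^*=v\wedge(c\to u)$ and $d=(c\wedge v)\vee c^*$. Then $u\le d\le v$ and
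\[ v\wedge(d\to u)=c^*\wedge(c^*\to u)=u, \]
so $d=v$. Since also $c\wedge c^*\le u$, the elements $c\wedge t$ and $c^*\wedge t$ are complementary below $t$. Thus $\{a\wedge t\mid a\in L\}$ is closed under complements relative to $t$, as well as under binary meets and arbitrary joins. It therefore contains all differences below $t$, and hence all elements below $t$. So $t$ is a layer.
\end{proof}

\begin{lemma}\label{l:punct}
Let $p\in\spec(L)$.
\begin{enumerate}
\item If $p$ is not layered, then $F_p=p$.
\item If $\bar p$ contains the layer $v\sm u$, then $F_p=\{a\in L\mid u\to a\in p\}$.
\item $F_p$ is a filter containing $p$ and, for $a,b\in L$,
\[ a\to b\in p \quad\text{iff}\quad a\to b\in F_p \ \text{ and }\ (a\in p \text{ implies } b\in p). \]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We always have $p\sue F_p$, because $a\sm a=0$. If $w\in p$ witnesses that $a\in F_p$, and $a\notin p$, then the layer $w\sm a$ belongs to $\bar p$.

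(2) If $u\to a\in p$, then $w=v\wedge(u\to a)$ belongs to $p$ and $w\sm a\le v\sm u$. Hence $a\in F_p$. Conversely, let $s=w\sm a$ be a layer with $w\in p$. We may assume that $a\notin p$, so that $s\sm u\in\bar p$. Write $s\sm u=c\wedge s$ with $c\in L$. Then $c\in p$, and $c\wedge s\wedge u=0$ means that $c\wedge w\le u\to a$. Hence $u\to a\in p$.

(3) The first claim follows from (1) and (2). In the equivalence, only the right-to-left direction for layered $p$ needs a proof. Let $t=v\sm u\in\bar p$ be a layer, and write $(\neg a\vee b)\wedge t=c\wedge t$ with $c\in L$. This element lies in $\bar p$, so $c\in p$. By (2),
\[ w=c\wedge v\wedge(u\to(a\to b))\in p. \]
Both $w\wedge u$ and $w\sm u$ are below $\neg a\vee b$. Therefore $w\le a\to b$.
\end{proof}

\subsection{The topology}\label{s:topology}

Let $X$ be a set with a surjection $x\mapsto p_x$ onto $\spec(L)$, and abbreviate $F_{p_x}$ to $F_x$. The map
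\[ e\colon B_0\to\Ps(X),\qquad b\mapsto\{x\mid b\in\bar p_x\} \]
is a Boolean embedding. By Fact~\ref{f:sik} there is a Boolean homomorphism
\[ \rho\colon\Ps(X)\to B \quad\text{such that}\quad \rho(e(b))=b \text{ for all } b\in B_0. \]
Fix one, and put $r(S)=\rho(S)^\circ$.

\begin{definition}\label{d:top}
A set $U\sue X$ is \emph{open} if $r(U)\in F_x$ for every $x\in U$.
\end{definition}

This defines a topology, because $r$ is monotone and preserves finite meets, and each $F_x$ is a filter.

\begin{example}
If $L$ is Boolean, then $B=L$ and $1$ is a layer, so $F_p=L$ for all $p$. For $X=\spec(L)$ we recover the J\'onsson--Tarski extension $L\to\Ps(\spec(L))$.
\end{example}

The map $\rho$ need not preserve infinite unions, so there is no obvious reason for it to send open sets into $L$. That it does is the key property of the construction.

\begin{lemma}\label{l:open}
If $U$ is open, then $\rho(U)\in L$. Moreover, for every $S\sue X$,
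\[ \inte S=\{x\in S\mid r(S)\in F_x\} \qquad\text{and}\qquad \rho(\inte S)=r(S). \]
\end{lemma}
\begin{proof}
Put $a=r(U)$ and $W=\{w\in L\mid w\sm a\text{ is a layer}\}$. For $x\in U$, the filter $p_x$ meets $W$ and so contains $\bigvee W$. Thus $U\sue e(\bigvee W)$, which gives $a\le\rho(U)\le\bigvee W$. Since $L$ is a subframe of $B$,
\[ \rho(U)=\bigvee_{w\in W}\bigl(a\vee(\rho(U)\wedge(w\sm a))\bigr). \]
For $w\in W$ we have $\rho(U)\wedge(w\sm a)=c\wedge(w\sm a)$ for some $c\in L$. The corresponding term of the join is then $a\vee(c\wedge w)$, which lies in $L$. Hence $\rho(U)\in L$.

Now let $V=\{x\in S\mid r(S)\in F_x\}$. By monotonicity of $r$, it contains every open subset of $S$. Since $p_x\sue F_x$, we have $S\cap e(r(S))\sue V\sue S$. Applying $\rho$ gives $r(S)\le\rho(V)\le\rho(S)$, and so $r(V)=r(S)$. Consequently $V$ is open, and $\rho(V)=r(V)=r(S)$ by the first part.
\end{proof}

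\begin{proposition}\label{p:retract}
The maps $e$ and $\rho$ restrict to Heyting homomorphisms $L\to\Oo(X)\to L$ which compose to the identity. Moreover, $\Oo(X)$ embeds as a Heyting algebra into $\prod_{x\in X}(L/F_x)^+$.
\end{proposition}
\begin{proof}
For $a\in L$ the set $e(a)$ is open, because $r(e(a))=a$ and $p_x\sue F_x$. So both restrictions are well-defined bounded lattice homomorphisms. For open $U$ and $V$, Lemma~\ref{l:open} applied to $(X\sm U)\cup V$ gives $\rho(U\to V)=\rho(U)\to\rho(V)$ and
\begin{equation}\label{e:imp}
x\in U\to V \quad\text{iff}\quad \rho(U)\to\rho(V)\in F_x \ \text{ and }\ (x\in U\text{ implies }x\in V).
\end{equation}
By \eqref{e:imp} and Lemma~\ref{l:punct}(3), $e$ preserves implication too.

For $x\in X$ define $h_x(U)=(\rho(U)/F_x,\,i)$, where $i=1$ iff $x\in U$. This pair lies in $(L/F_x)^+$ since $U$ is open. Comparing \eqref{e:imp} with \eqref{e:plus} shows that $h_x$ is a Heyting homomorphism. The second coordinates of the pairs $h_x(U)$ determine $U$.
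\end{proof}

\section{Preservation of equations}

It remains to understand the factors $(L/F_p)^+$. Adjoining a new top to a Heyting algebra usually destroys some of its equations. The filters $F_p$ were chosen so that no equation of $L$ is lost.

\begin{proposition}\label{p:local}
For every $p\in\spec(L)$ we have $\Log(L)\sue\Log((L/F_p)^+)$.
\end{proposition}
\begin{proof}
First assume that $\bar p$ contains a layer $v\sm u$. Send $a\in L$ to $(a/F_p,i)$, where $i=1$ iff $a\in p$. By Lemma~\ref{l:punct}(3) this is a Heyting homomorphism $L\to(L/F_p)^+$. It is onto: $u$ belongs to $F_p$ but not to $p$, so $a\wedge u$ is sent to $(a/F_p,0)$.

Now assume that $p$ is not layered, so that $F_p=p$. Let $\varphi\in\Log(L)$, and assign elements $(a_j/p,i_j)$ of $(L/p)^+$ to its variables. For a subterm $\psi$ of $\varphi$, let $a_\psi$ be its value in $L$ at the elements $a_j$. Its value in $(L/p)^+$ then has the form $(a_\psi/p,i_\psi)$, and we have to show that $i_\varphi=1$.

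Call $\psi$ \emph{high} if $a_\psi\in p$, and \emph{low} otherwise. Low subterms have $i_\psi=0$. Put
\[ v=\bigwedge\{a_\psi\mid\psi\text{ is high}\} \qquad\text{and}\qquad u=v\wedge\bigvee\{a_\psi\mid\psi\text{ is low}\}. \]
Then $v\in p$ and $u\notin p$, so $v\sm u$ is not a layer. Take $d$ as in Lemma~\ref{l:dense}.

We compute in the Heyting algebra ${\downarrow}v$, whose implication is $b\Rightarrow c=v\wedge(b\to c)$. It is the image of $L$ under the homomorphism $a\mapsto a\wedge v$. The element $c_\psi=a_\psi\wedge v$ equals $v$ when $\psi$ is high, and is below $u$ when $\psi$ is low. For $c\le u$ we have $(d\Rightarrow c)\le(d\Rightarrow u)=u\le d$, and so
\begin{equation}\label{e:dense}
(d\Rightarrow c)=d\wedge(d\Rightarrow c)=c.
\end{equation}
Define
\[ b_\psi=\begin{cases} v & \text{if } i_\psi=1,\\ c_\psi\wedge d & \text{if } i_\psi=0.\end{cases} \]
Thus $b_\psi=c_\psi$ for low $\psi$, and $b_\psi\in\{d,v\}$ for high $\psi$. We claim that $\psi\mapsto b_\psi$ is an evaluation of the subterms of $\varphi$ in ${\downarrow}v$. For constants, meets and joins this follows from distributivity and the fact that $i_\psi=1$ implies $c_\psi=v$. For a subterm $\theta=\psi\to\chi$, recall that $i_\theta=1$ iff $\theta$ is high and $i_\psi\le i_\chi$. There are three cases.
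\begin{itemize}
\item \emph{$\chi$ is high.} Then $\theta$ is high. If $i_\psi\le i_\chi$, then $b_\psi\le b_\chi$ and $(b_\psi\Rightarrow b_\chi)=v=b_\theta$. Otherwise $(b_\psi\Rightarrow b_\chi)=(v\Rightarrow d)=d=b_\theta$.
\item \emph{$\chi$ is low and $\psi$ is high.} Then $\theta$ is low and $b_\theta=c_\theta=c_\chi$. Since $b_\psi\in\{d,v\}$, we get $(b_\psi\Rightarrow b_\chi)=c_\chi$ from \eqref{e:dense}.
\item \emph{Both are low.} Then $(b_\psi\Rightarrow b_\chi)=c_\theta$. This is $b_\theta$ if $\theta$ is low. If $\theta$ is high, then $i_\theta=1$ and $c_\theta=v=b_\theta$.
\end{itemize}
This proves the claim. As $\varphi\in\Log({\downarrow}v)$, we obtain $b_\varphi=v$. Because $d<v$, this forces $i_\varphi=1$.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{t:main}
For every frame $L$ there is a $T_1$ space $X$ such that $L$ is a Heyting retract of $\Oo(X)$ and $\Log(\Oo(X))=\Log(L)$.
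\end{theorem}
\begin{proof}
In Section~\ref{s:topology} take $X=\spec(L)\times\N$ with the first projection. The set $e(b)$ is infinite for every nonzero $b\in B_0$, so $B_0$ embeds into the quotient of $\Ps(X)$ by the ideal of finite sets. Applying Fact~\ref{f:sik} to this quotient, we may choose $\rho$ so that it vanishes on finite sets. Every cofinite set $U$ then has $r(U)=1$ and is open. Hence $X$ is $T_1$.

By Proposition~\ref{p:retract}, $L$ is a Heyting retract of $\Oo(X)$, and so $\Log(\Oo(X))\sue\Log(L)$. The reverse inclusion follows from the second part of Proposition~\ref{p:retract} together with Proposition~\ref{p:local}.
\end{proof}

\begin{corollary}\label{c:logics}
A superintuitionistic logic is the logic of a class of frames if and only if it is the logic of a class of topological spaces, and the spaces can be taken to be $T_1$.
\end{corollary}

Since a retract of a complete lattice is complete, we also get a representation theorem which holds inside every variety.

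\begin{corollary}
The complete members of a variety of Heyting algebras are exactly the Heyting retracts of the topologies that belong to the variety.
\end{corollary}

\subsection{On the use of choice}\label{s:choice}

\begin{proposition}
Over ZF, Theorem~\ref{t:main} is equivalent to Fact~\ref{f:sik}.
\end{proposition}
\begin{proof}
Our proof used choice only through Fact~\ref{f:sik} and the Prime Ideal Theorem, and the latter follows from the former.

Conversely, apply Theorem~\ref{t:main} to a complete Boolean algebra $C$. Then $X$ is $T_1$ and $\Oo(X)$ is Boolean, so $X$ is discrete and $C$ is a retract of $\Ps(X)$. In particular, every non-trivial complete Boolean algebra has an ultrafilter. Passing to MacNeille completions yields the Prime Ideal Theorem, and hence the compactness theorem for propositional logic.

Now a homomorphism $A\to\Ps(X)$ is a family of homomorphisms $A\to\{0,1\}$ indexed by $X$. Given $A'\supseteq A$, any finitely many of them extend to $A'$. By compactness, with propositional variables indexed by $X\times A'$, they all extend simultaneously. So $\Ps(X)$ has the extension property of Fact~\ref{f:sik}, and so does its retract $C$.
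\end{proof}

Bell~\cite{Bell} showed that Fact~\ref{f:sik} does not follow from the Prime Ideal Theorem. Therefore neither does Theorem~\ref{t:main}.

\section{Locally compact frames and Beth frames}\label{s:strict}

One might hope to improve Theorem~\ref{t:main} by making the space locally compact, and then to reach a frame of upsets through the canonical extension. In this section we show that neither step can preserve logics in general.

It is convenient to work with closed sets. In this section a \emph{term} is built from variables, $\emptyset$ and the whole space $1$ by means of $\cup$, $\cap$ and
\[ C-D=\cl(C\sm D). \]
Complementation turns these terms into Heyting terms. So if $\Log(\Oo(X))\sue\Log(\Oo(Y))$, then any inclusion between terms which holds for all closed sets of $X$ also holds for all closed sets of $Y$. It holds in the open subspaces of $Y$ as well, since restriction to an open subspace preserves all the operations.

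\subsection{Two countable spaces}

Write $\bar k\in\{0,1\}$ for the parity of $k$. Let $G$ be the poset with elements $\ell_{k,i}$, $d_k$, $v_k$, $f_k$, $t_k$, for $k\in\N$ and $i\in\{0,1,2\}$, whose order is generated by
\begin{gather*}
\ell_{k+1,i}<\ell_{k,j}\ \ (j\ne i),\qquad d_k<\ell_{k,0},\,\ell_{k,1},\,\ell_{k,2},\\
v_k<d_{k+3},\,d_{\bar k},\qquad f_k<v_k,\,v_{k+1},\qquad t_k<v_k,\,d_2.
\end{gather*}
The points $\ell_{k,i}$ form a ladder, whose purpose is to make each $d_k$ definable. The $v_k$ are the vertices of an infinite path with edges $f_k$, and $t_k$ is a tag attached to $v_k$. The points $d_0,d_1,d_2$ mark the even vertices, the odd vertices and the tags.

Let $\mathcal F$ be a proper filter on $\N$ containing the cofinite sets. The space $X_{\mathcal F}$ consists of $G$ and one more point $z$. Its open sets are the upsets of $G$ and the sets
\[ X_{\mathcal F}\sm\{t_k\mid k\notin S\},\qquad S\in\mathcal F. \]
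Thus $z$ is in the closure of every point other than a tag. It is in the closure of the set of all tags, but not of any single one. We will use the filter $\mathcal C$ of cofinite sets and a non-principal ultrafilter $\mathcal U$.

\begin{lemma}\label{l:coherent}
The frame $\Oo(X_{\mathcal C})$ is coherent, and it is isomorphic to $\Beth(P)$ for a countable poset $P$.
\end{lemma}
\begin{proof}
Principal upsets of $G$ are finite. The compact open sets are the finite upsets of $G$ and the open sets containing $z$. They form a base and a bounded sublattice, so the frame is coherent.

Put $N(x,m)={\uparrow}x$ for $x\in G$, and $N(z,m)=X_{\mathcal C}\sm\{t_k\mid k<m\}$. Order $P=X_{\mathcal C}\times\N$ by letting $(x,m)\le(y,n)$ iff $m\le n$ and $y\in N(x,m)$. Along a maximal chain $\alpha$ the first coordinate is eventually constant, with value $\lambda(\alpha)$ say, and the second coordinate is unbounded. Every point $y$ arises as $\lambda(\alpha)$, by extending the chain $\{y\}\times\N$.

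For an upset $U\sue P$, the set $\hat U=\{y\mid (y,m)\in U\text{ for some }m\}$ is open, and $[U]=\lambda^{-1}[\hat U]$. Every open set $O$ equals $\hat U$ for the upset $U=\{(x,m)\mid N(x,m)\sue O\}$. Hence taking preimages under $\lambda$ is an isomorphism $\Oo(X_{\mathcal C})\to\Beth(P)$.
\end{proof}

Define the following terms in two variables $Q_0,Q_1$, where $\{i,j,j'\}=\{0,1,2\}$:
\begin{gather*}
C_{0,0}=1-Q_0,\qquad C_{0,1}=1-(Q_1\cup C_{0,0}),\qquad C_{0,2}=1-(C_{0,0}\cup C_{0,1}),\\
C_{k+1,i}=(C_{k,j}\cap C_{k,j'})-C_{k,i},\qquad D_k=\bigcap_i C_{k,i}-\bigcup_i C_{k+1,i},\\
V_k=D_{k+3}\cap D_{\bar k},\qquad E=D_0\cap D_1,\qquad T=D_2\cap(D_0\cup D_1),\qquad R=V_0\cap V_2.
\end{gather*}

\begin{lemma}\label{l:terms}
For closed $Q_0,Q_1\sue X_{\mathcal F}$, either all $D_k$ are empty, or there is a permutation $\sigma$ of $\{0,1,2\}$ such that
\begin{gather*}
C_{k,i}=\cl\{\ell_{k,\sigma(i)}\},\qquad D_k=\cl\{d_k\},\qquad V_k=\cl\{v_k\},\\
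E=\{f_k\mid k\in\N\}\cup\{z\},\qquad T=\{t_k\mid k\in\N\}\cup\{z\},\qquad R=\{z\}.
\end{gather*}
The second alternative occurs when $Q_i$ is the complement of $\{\ell_{0,i}\}$.
\end{lemma}
\begin{proof}
The sets $C_{0,i}$ are the closures of three pairwise disjoint open sets. If one of these is empty, then so is every $D_k$, because $\bigcap_i C_{k,i}$ decreases with $k$. Otherwise each of them contains exactly one of the three maximal points $\ell_{0,j}$, and lies in the closure of that point. This is the case for the stated choice of $Q_0,Q_1$, and it determines $\sigma$.

The only point in the closure of both $\ell_{k,j}$ and $\ell_{k,j'}$ but not of $\ell_{k,i}$ is $\ell_{k+1,i}$. This gives $C_{k,i}$ by induction. The set $\bigcap_i C_{k,i}\sm\bigcup_i C_{k+1,i}$ contains $d_k$ and consists of points below or equal to $d_k$, which gives $D_k$. The remaining values are read off from the order.
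\end{proof}

A closed set has \emph{depth less than $n$} if, for every chain $Z_0\supseteq\dots\supseteq Z_n$ of its closed subsets with each $Z_{j+1}$ nowhere dense in $Z_j$, the set $Z_n$ is empty.

\begin{lemma}\label{l:laws}
Let $Y$ be a space with $\Log(\Oo(X_{\mathcal F}))\sue\Log(\Oo(Y))$. The following hold for all closed $Q_0,Q_1,K,K'\sue Y$, all $j,k\in\N$ and $i\in\{0,1\}$.
\begin{enumerate}
\item[(a)] $V_j\sue C_{k+4,0}$ for $j>k$, and $V_k\sue V_k-(D_{1-\bar k}\cup C_{k+4,0}\cup V_0\cup\dots\cup V_{k-1})$.
\item[(b)] $E\cap V_k\sue V_{k-1}\cup V_{k+1}$, where $V_{-1}=\emptyset$.
\item[(c)] $T\cap V_j\cap V_k\sue R$ for $j\ne k$, and $R\cap((T\cap V_k)-R)=\emptyset$.
\item[(d)] With $K_i=(K\cap D_i)-D_{1-i}$,
\begin{align*}
R\sue(V_0-K_0)&\cup\bigl((E\cap(K_0\cup K_1))-((K_0\cap K_1)\cup R)\bigr)\\
&\cup\bigl((T\cap(K_0\cup K_1))-R\bigr).
\end{align*}
\item[(e)] $\bigl((K\cap D_i)-(K'\cup D_{1-i})\bigr)\cap\bigl((K'\cap D_i)-(K\cup D_{1-i})\bigr)\sue R$.
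\item[(f)] $D_0\cup D_1$ has depth less than $4$.
\item[(g)] If $\mathcal F$ is an ultrafilter, then $\bigl((T\cap K)-(K'\cup R)\bigr)\cap\bigl((T\cap K')-(K\cup R)\bigr)=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
All of these are inclusions between terms. For (f), take new variables $S_0,\dots,S_4$, put $Z_0=S_0\cap(D_0\cup D_1)$ and $Z_{j+1}=S_{j+1}\cap(Z_j-S_{j+1})$, and use the inclusion $Z_4\sue\emptyset$. It therefore suffices to consider $Y=X_{\mathcal F}$. Everything is trivial if all $D_k$ are empty, so assume the second alternative of Lemma~\ref{l:terms}. Then (a), (b) and (c) follow directly from the values listed there.

Item (d) expresses induction along the path. Suppose that $z$ is in neither of the first two sets on the right. Then $v_0\in K_0$, and every edge in $K_0\cup K_1$ lies in $K_0\cap K_1$. Assume that $v_k\in K_i$, where $i=\bar k$. Then $f_k\in K_i$, and hence $f_k\in K_{1-i}$. The only points of ${\uparrow}f_k$ in $D_{1-i}\sm D_i$ are $v_{k+1}$ and $d_{1-i}$, and $v_{k+1}<d_{1-i}$. It follows that $v_{k+1}\in K_{1-i}$. So $K_0\cup K_1$ contains all vertices and hence all tags, and $z$ is in the third set.

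For (e), a point $x\in G$ in the left-hand side would have two incomparable points of $D_i\sm D_{1-i}$ in ${\uparrow}x$. But ${\uparrow}x\cap(D_i\sm D_{1-i})$ is always a chain.

For (f), a nowhere dense subset contains no isolated points. Repeatedly removing isolated points exhausts $D_0\cup D_1$ in four steps: first $d_0$ and $d_1$, then the vertices, then the edges and tags, and finally $z$.

In (g) we intersect the closures of two disjoint sets of tags. These closures can meet only in $z$, which is impossible when $\mathcal F$ is an ultrafilter.
\end{proof}

\subsection{Incompleteness}

Items (e) and (g) say that certain families of sets can accumulate only along ultrafilters. In the spaces we are interested in, such families do not accumulate at all.

\begin{lemma}\label{l:locfin}
Let $(A_k)_{k\in\N}$ be subsets of a space $W$, and put $H_S=\cl\bigcup_{k\in S}A_k$. Assume that $H_S\cap H_{\N\sm S}=\emptyset$ for all $S\sue\N$, and that either
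\begin{enumerate}
\item every point of $W$ has a linearly ordered neighbourhood base, or
\item every point of $W$ has a compact neighbourhood, and $H_\N$ has finite depth.
\end{enumerate}
Then the family $(A_k)_k$ is locally finite.
\end{lemma}
\begin{proof}
Suppose that, for some point $x$, the set $I(N)=\{k\mid N\cap A_k\neq\emptyset\}$ is infinite for every neighbourhood $N$ of $x$.

(1) As $N$ ranges over the base, the sets $I(N)$ form a chain. A chain of subsets of $\N$ has a countable coinitial subfamily: take its least member if there is one, and otherwise take a member omitting $k$ for each $k$ outside the intersection of the chain. Given countably many infinite sets, there is an $S$ such that both $S$ and $\N\sm S$ meet all of them. Then $x\in H_S\cap H_{\N\sm S}$, a contradiction.

(2) Let $N$ be a compact neighbourhood of $x$. We show by induction on $n$ that, for every infinite $S\sue I(N)$, there are closed sets $H_S\supseteq Z_0\supseteq\dots\supseteq Z_n$ such that each $Z_{j+1}$ is nowhere dense in $Z_j$ and $Z_n$ meets $N$. This contradicts finite depth.

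For $n=0$ take $Z_0=H_S$. For the inductive step, split $S$ into infinite sets $S_0,S_1,\dots$ and choose a chain $Z^m_0\supseteq\dots\supseteq Z^m_n$ for each $S_m$. By assumption, the sets $H_{S_m}$ are pairwise disjoint and clopen in $H_\N$. Put
\[ Z_j=\cl\bigcup_m Z^m_j\quad(j\le n) \qquad\text{and}\qquad Z_{n+1}=Z_n\sm\bigcup_m H_{S_m}. \]
For $j\le n$ we have $Z_j\cap H_{S_m}=Z^m_j$, and the union of these sets is dense in $Z_j$. Hence each $Z_{j+1}$ is nowhere dense in $Z_j$. The compact set $Z_n\cap N$ meets every $H_{S_m}$, so it cannot be covered by them. Thus $Z_{n+1}$ meets $N$.
\end{proof}

\begin{proposition}\label{p:incomplete}
Let $\Log(\Oo(X_{\mathcal F}))\sue\Log(\Oo(Y))$. The equation $R=\emptyset$, which fails in $X_{\mathcal F}$, holds in $Y$ in each of the following cases:
\begin{enumerate}
\item $Y$ is a poset with the topology of upsets;
\item $\mathcal F$ is an ultrafilter, and $Y$ is locally compact or all its points have linearly ordered neighbourhood bases.
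\end{enumerate}
\end{proposition}
\begin{proof}
Fix closed $Q_0,Q_1\sue Y$ and put $T_k=(T\cap V_k)\sm R$. We refer to the items of Lemma~\ref{l:laws} by their letters. From (a) we get that
\begin{equation}\label{e:private}
V_k\sm\Bigl(D_{1-\bar k}\cup\cl\bigcup_{j\ne k}V_j\Bigr)\quad\text{is dense in }V_k.
\end{equation}
We claim that, for $i\in\{0,1\}$,
\begin{equation}\label{e:unions}
\Bigl(\cl\bigcup_{\bar k=i}V_k\Bigr)\sm R=\Bigl(\bigcup_{\bar k=i}V_k\Bigr)\sm R \qquad\text{and}\qquad \cl\bigcup_k T_k=\bigcup_k\cl T_k.
\end{equation}
In case (1) this is clear, because closure commutes with unions.

In case (2), split the numbers of parity $i$ into two sets, and let $K$ and $K'$ be the closures of the corresponding unions of the $V_k$. By \eqref{e:private}, the two sets intersected in (e) are $K$ and $K'$, so $K\cap K'\sue R$. Hence Lemma~\ref{l:locfin} applies to the sets $V_{2k+i}\sm R$ in the open subspace $Y\sm R$, with finite depth provided by (f). So $(V_k\sm R)_k$ is locally finite in $Y\sm R$, which proves the first equality.

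Consequently, the $T_k$ form a locally finite family of closed subsets of $Y\sm R$. They are pairwise disjoint by (c). For $S\sue\N$, let $K$ and $K'$ now be the closures in $Y$ of $\bigcup_{k\in S}T_k$ and $\bigcup_{k\notin S}T_k$. Then $(T\cap K)\sm(K'\cup R)=\bigcup_{k\in S}T_k$, and symmetrically for $K'$. So (g) says that $K\cap K'=\emptyset$. Since $T\sue D_0\cup D_1$, Lemma~\ref{l:locfin} shows that $(T_k)_k$ is locally finite in all of $Y$. This proves the second equality.

Finally, apply (d) to $K=\cl\bigcup_k V_k$. From $V_k\sue D_{\bar k}$ and \eqref{e:private} we get $K_i=\cl\bigcup_{\bar k=i}V_k$. The first set on the right of (d) is therefore empty. The second is empty by \eqref{e:unions} and (b). By \eqref{e:unions}, the third equals $\bigcup_k\cl T_k$, which is disjoint from $R$ by (c). Hence $R=\emptyset$.
\end{proof}

Write $\mathbf{Kr}$, $\mathbf{Be}$, $\mathbf{LC}$, $\mathbf{Sp}$ and $\mathbf{Fr}$ for the sets of logics of classes of, respectively, frames $\Up(P)$, frames $\Beth(P)$, locally compact frames, spatial frames and arbitrary frames.

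\begin{theorem}\label{t:hierarchy}
$\mathbf{Kr}\subsetneq\mathbf{Be}\subsetneq\mathbf{Sp}=\mathbf{Fr}$ and $\mathbf{Kr}\subsetneq\mathbf{LC}\subsetneq\mathbf{Sp}$.
\end{theorem}
\begin{proof}
The inclusions were recalled in the preliminaries, and the equality is Corollary~\ref{c:logics}. The logic of $\Oo(X_{\mathcal C})$ is in $\mathbf{Be}$ and $\mathbf{LC}$ by Lemma~\ref{l:coherent}, but not in $\mathbf{Kr}$ by Proposition~\ref{p:incomplete}(1). The logic of $\Oo(X_{\mathcal U})$ is in $\mathbf{Sp}$, but in neither $\mathbf{Be}$ nor $\mathbf{LC}$ by Proposition~\ref{p:incomplete}(2).
\end{proof}

In particular, the coherent frame $\Oo(X_{\mathcal C})$ does not have the logic of its canonical extension, nor that of any class of canonical extensions of locally compact frames.

\section{Comparison with earlier approaches}

\subsection{Extensions of frames}

The filter extensions of Jakl and Suarez~\cite{JS} and the Raney extensions of Suarez~\cite{Su} generalise~\cite{Jakl} by varying the class of filters used in the construction. When injective they are frame embeddings, so their targets cannot be spatial frames unless the original frame is spatial. The lattice-theoretic canonical extension $L\to\Up(\spec(L))$ is a Heyting embedding into a spatial frame, like ours. However, it can destroy equations, as Proposition~\ref{p:incomplete}(1) shows.

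Some ingredients of our construction have close relatives. Definition~\ref{d:top} resembles the passage from a lifting of a measure algebra to a topology~\cite{IT}. The element $\bigvee W$ in Lemma~\ref{l:open} is the point-free Cantor--Bendixson derivative of $a$, studied by Simmons~\cite{Sim}. Proposition~\ref{p:local} is in the spirit of Kuznetsov's theorem~\cite{Ku85} that a derivative can be adjoined to a Heyting algebra without leaving the variety it generates. That theorem does not provide a complete or spatial extension.

\subsection{Incompleteness results}

The first Kripke incomplete superintuitionistic logic is due to Shehtman~\cite{Sh77}, building on a frame of Fine~\cite{Fine}. Massas~\cite{Mas} extended this incompleteness to complete bi-Heyting algebras. Shehtman also separated $\mathbf{Kr}$ from $\mathbf{Sp}$, and he developed the technique of attaching points to Kripke frames along ultrafilters; see~\cite{Sh05}. His separation implies that at least one of the inclusions $\mathbf{Kr}\sue\mathbf{Be}\sue\mathbf{Sp}$ is strict. Theorem~\ref{t:hierarchy} shows that both are.

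The spaces of Section~\ref{s:strict} borrow the ultrafilter point from Shehtman, and the use of a ladder to define an infinite antichain from Fine. The use of markers to code a relational structure goes back to Thomason's simulations~\cite{Tho}.

\section{Final remarks}

Kuznetsov's problem~\cite{Ku75} asks whether every superintuitionistic logic is complete. It is stated sometimes for topological spaces and sometimes for complete Heyting algebras. We do not decide it here, but Corollary~\ref{c:logics} shows that the two versions agree for each individual logic.

Our extension depends on the choice of $\rho$, and we make no claim of uniqueness or functoriality. We do not know whether Corollary~\ref{c:logics} has an analogue for quasi-equations, or how $\mathbf{Be}$ and $\mathbf{LC}$ compare with each other. It would also be interesting to determine the frames for which the space in Theorem~\ref{t:main} can be chosen Hausdorff.

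\end{document}
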